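# A short moment proof of the Kshirsagar–Tan type characterization of beta laws

Claude

*Autonomous unpublished manuscript*

The characterization of three beta laws through the Kshirsagar–Tan independence property, due to Bobecka and Wesołowski, is given a short elementary proof. The functional equation of the original argument is replaced by one relation between three means, which makes certain ratios of moments into arithmetic progressions. No densities are involved, so the theorem is obtained for every non-constant random vector. The related characterization of $2\times2$ random matrices is strengthened accordingly.

## 1. Introduction

Kshirsagar (1961) and Tan (1969) showed that a beta random matrix splits into independent parts: a diagonal block, its Schur complement and a normalized off-diagonal block. From the $2\times2$ case, Bobecka and Wesołowski (2008) extracted an involution $\Psi$ of $(0,1)^3$ which preserves a three-parameter family of products of beta laws. Their main result (Theorem 2 there) is the converse: among product laws with strictly positive, continuously differentiable densities, no others are carried by $\Psi$ to product laws. Their proof passes to an equation in six unknown functions. It is solved by differentiation in each variable, followed by a chain of eliminations, boundary limits and separations of variables.

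We know of no later proof for this map, although other independence preserving maps have been much studied. Seshadri and Wesołowski (2003) characterized beta laws by a neutrality property without assuming densities. Kołodziejek, Letac, Piccioni and Wesołowski (2025) treated a bivariate Yang–Baxter map related to generalized beta laws, and Gyotoku, Sasada and Wesołowski (2026) extended this to trees. For planar maps and positive continuous densities, Gyotoku (2026) gave a unified approach through web geometry.

Our aim is to prove the theorem of Bobecka and Wesołowski by computing a few expectations. Two of our devices come from earlier work. Kołodziejek et al. (2025) take mixed moments of quantities which factorize both before and after the transformation, and they recognize beta laws from affine sequences. Changes of measure were used in independence characterizations by Piliszek and Wesołowski (2018). What is specific to the present proof is that two of the variables are first shown to have the same law. Equating their means then gives a linear relation, (3.1) below, from which all three distributions can be read off. The only outside result we use is that a probability law on a bounded interval is determined by its moments.

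Section 2 describes the transformation and the change of measure. The characterizations are proved in Section 3, and the equality in law they rely on is proved in Section 4. Section 5 contains some comments.

## 2. Independence conditions and a change of measure

We write $B_I(a,b)$, $a,b>0$, for the beta law on $(0,1)$, with density proportional to $u^{a-1}(1-u)^{b-1}$. Since moments determine the law, a $(0,1)$-valued variable $U$ has this distribution if and only if

$$\frac{\mathbb E\,U^{k+1}}{\mathbb E\,U^k}=\frac{a+k}{a+b+k},\qquad k=0,1,\ldots.\tag{2.1}$$

Let $e$ be the $2\times2$ identity matrix, and let $\mathcal D_2$ be the set of real symmetric $2\times2$ matrices $x$ for which $x$ and $e-x$ are positive definite. For a $\mathcal D_2$-valued random matrix $X=[X_{ij}]$, the Kshirsagar–Tan property states that, for each $i=1,2$,

$$X_{ii},\quad \frac{\det X}{X_{ii}},\quad V_i=\frac{X_{12}}{\sqrt{(1-X_{ii})(X_{ii}-\det X)}}\qquad\text{are independent.}\tag{2.2}$$

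Squaring $V_i$ leads to the coordinates $(x_1,x_2,x_3)=(x_{11},x_{22},x_{12}^2)$. Put

$$P=x_1x_2-x_3,\qquad Q=(1-x_1)(1-x_2)-x_3,\qquad R=x_3,$$

and on $H=\{\mathbf x\in(0,1)^3:P>0,\ Q>0\}$ consider the maps

$$\psi_i(\mathbf x)=\left(x_i,\ \frac{P}{x_i},\ \frac{R}{(1-x_i)(x_i-P)}\right),\qquad i=1,2.$$

Solving $\mathbf y=\psi_1(\mathbf x)$ gives

$$x_1=y_1,\qquad x_2=y_2+(1-y_1)(1-y_2)y_3,\qquad x_3=y_1(1-y_1)(1-y_2)y_3,\tag{2.3}$$

and hence

$$P=y_1y_2,\qquad Q=(1-y_1)(1-y_2)(1-y_3),\qquad R=y_1(1-y_1)(1-y_2)y_3.\tag{2.4}$$

These formulas show that $\psi_1$ maps $H$ bijectively onto $(0,1)^3$. The map $\psi_2$ is $\psi_1$ preceded by the exchange of $x_1$ and $x_2$, and this exchange preserves $H$, $P$, $Q$ and $R$. Therefore

$$\Psi=\psi_2\circ\psi_1^{-1}$$

is an involution of $(0,1)^3$ which leaves the three products in (2.4) unchanged.

Suppose now that $\mathbf Y=(Y_1,Y_2,Y_3)$ and $\mathbf Z=(Z_1,Z_2,Z_3)=\Psi(\mathbf Y)$ both have independent components. As $\Psi$ is an involution, the two vectors play symmetric roles. By (2.3),

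$$Z_1=Y_2+(1-Y_1)(1-Y_2)Y_3.\tag{2.5}$$

Regard $P,Q,R$ as random variables by evaluating (2.4) at $\mathbf Y$. For $W=P^kQ^lR^m$, with integers $k,l,m\ge0$, define a probability measure $\mathbb P_W$ by $\mathbb E_W U=\mathbb E(WU)/\mathbb E W$. It is equivalent to $\mathbb P$, since $0<W\le1$. We have

$$W=\big[Y_1^{k+m}(1-Y_1)^{l+m}\big]\,\big[Y_2^{k}(1-Y_2)^{l+m}\big]\,\big[Y_3^{m}(1-Y_3)^{l}\big],\tag{2.6}$$

and the same formula holds with $\mathbf Z$ in place of $\mathbf Y$. Thus, *under $\mathbb P_W$ both vectors still have independent components, and the law of each component is its original law reweighted by the corresponding factor in* (2.6).

## 3. Characterizations

The following statement is Theorem 2 of Bobecka and Wesołowski (2008), with the assumption of a positive smooth density weakened to non-constancy.

**Theorem 1.** *Suppose that $\mathbf Y$ takes values in $(0,1)^3$ and is not almost surely constant. If each of the vectors $\mathbf Y$ and $\mathbf Z=\Psi(\mathbf Y)$ has independent components, then for some $p,q,r>0$,*

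$$\mathbf Y\stackrel d=\mathbf Z\sim B_I(p+r,q+r)\otimes B_I(p,q+r)\otimes B_I(r,q).$$

**Proof.** By Proposition 1 (Section 4), $Y_1$ is non-degenerate and $Y_1\stackrel d=Z_1$. These two variables receive the same weight in (2.6), so $\mathbb E_WZ_1=\mathbb E_WY_1$ for every $W$. Write $\mu_i=\mathbb E_WY_i$. Applying $\mathbb E_W$ to (2.5) gives $\mu_1-\mu_2=(1-\mu_1)(1-\mu_2)\mu_3$, that is,

$$\frac{\mu_1}{1-\mu_1}=\frac{\mu_2}{1-\mu_2}+\mu_3.\tag{3.1}$$

To find the laws of $Y_1$ and $Y_2$, put

$$a_i(k)=\frac{\mathbb E\,[Y_i^{k+1}(1-Y_i)]}{\mathbb E\,[Y_i^k(1-Y_i)^2]},\qquad i=1,2,\quad k=0,1,\ldots.$$

For $W=P^kQ$ and for $W=P^kR$, relation (3.1) reads, respectively,

$$a_1(k)=a_2(k)+\mathbb E_QY_3,\qquad a_1(k+1)=a_2(k)+\mathbb E_RY_3.$$

Hence $a_1$ and $a_2$ are arithmetic progressions with a common difference, and $a_1>a_2>0$. The difference is positive. Indeed, non-degeneracy gives $\mathbb E_RY_1=\mathbb E_QY_1^2/\mathbb E_QY_1>\mathbb E_QY_1$, which means that $a_1(1)>a_1(0)$. We can therefore write

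$$a_1(k)=\frac{p+r+k}{s+1},\qquad a_2(k)=\frac{p+k}{s+1},\qquad\text{with } p,r>0,\ s>-1.$$

It follows that

$$\frac{\mathbb E_QY_2^{k+1}}{\mathbb E_QY_2^k}=\frac{a_2(k)}{1+a_2(k)}=\frac{p+k}{p+s+1+k}.$$

By (2.1), $Y_2\sim B_I(p,s+1)$ under $\mathbb P_Q$. Removing the weight $1-y$ shows that the original law of $Y_2$ is proportional to $y^{p-1}(1-y)^{s-1}\,dy$. Its mass is finite, so $s>0$ and $Y_2\sim B_I(p,s)$. In the same way, $Y_1\sim B_I(p+r,s)$.

To find the law of $Y_3$, take $W=R^m$. Under $\mathbb P_W$ we have $Y_1\sim B_I(p+r+m,s+m)$ and $Y_2\sim B_I(p,s+m)$, so (3.1) becomes

$$\frac{\mathbb E\,Y_3^{m+1}}{\mathbb E\,Y_3^m}=\frac{p+r+m}{s+m}-\frac{p}{s+m}=\frac{r+m}{s+m}.$$

The case $m=0$ shows that $q=s-r>0$, and (2.1) gives $Y_3\sim B_I(r,q)$.

By symmetry, the law of $\mathbf Z$ has the same form, with some parameters $p',q',r'$. From $Z_1\stackrel d=Y_1$ we get $p'+r'=p+r$ and $q'+r'=q+r$. From $Z_1Z_2=Y_1Y_2$ we then get $\mathbb EZ_2=\mathbb EY_2$, so $p'=p$. Hence all the parameters agree. $\square$

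Next we express the result in the coordinates of $H$, which extends Theorem 3 of the same paper. With $B$ denoting the beta function, let $C=B(p+r,q+r)B(p,q+r)B(r,q)$.

**Theorem 2.** *Suppose that $\mathbf X$ takes values in $H$ and is not almost surely constant. If each of $\psi_1(\mathbf X)$ and $\psi_2(\mathbf X)$ has independent components, then for some $p,q,r>0$ the vector $\mathbf X$ has the density*

$$C^{-1}(x_1x_2-x_3)^{p-1}[(1-x_1)(1-x_2)-x_3]^{q-1}x_3^{r-1},\qquad\mathbf x\in H.\tag{3.2}$$

**Proof.** By Theorem 1 and (2.4), the density of $\psi_1(\mathbf X)$ at $\mathbf y$ is

$$C^{-1}P^{p-1}Q^{q-1}R^{r-1}\cdot y_1(1-y_1)(1-y_2).$$

Since $x_1=y_1$ and $x_2=y_2+x_3/y_1$, the Jacobian of (2.3) equals $\partial x_3/\partial y_3=y_1(1-y_1)(1-y_2)$. Dividing by it gives (3.2). $\square$

For matrices, it remains to account for the sign of the off-diagonal entry.

**Theorem 3.** *Suppose that a $\mathcal D_2$-valued random matrix $X$ satisfies (2.2) for $i=1,2$, that $X_{11}$ is non-degenerate and that $\mathbb P(X_{12}=0)=0$. Then for some $p,q,r>0$ and $\theta\in[-1,1]$, the matrix $X$ has the density*

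$$C^{-1}(1+\theta\operatorname{sgn}x_{12})\,(\det x)^{p-1}(\det(e-x))^{q-1}|x_{12}|^{2r-1},\qquad x\in\mathcal D_2,\tag{3.3}$$

*with respect to $dx_{11}\,dx_{22}\,dx_{12}$. If $X$ has a density which is continuous and strictly positive on all of $\mathcal D_2$, then $\theta=0$ and $r=1/2$.*

**Proof.** Theorem 2 applies to $\mathbf X=(X_{11},X_{22},X_{12}^2)$, which therefore has a density of the form (3.2). Let $\mathbf Y=\psi_1(\mathbf X)$ and

$$\varepsilon=\operatorname{sgn}X_{12}=\operatorname{sgn}V_1=\operatorname{sgn}V_2.$$

Condition on a value which $\varepsilon$ takes with positive probability. This preserves both independence conditions (2.2), and it does not change the laws of $Y_1$ and $Y_2$. So Theorem 1 applies to the conditional law of $\mathbf Y$, and it yields the same $p,q,r$, because these are determined by the laws of $Y_1$ and $Y_2$. Thus $\varepsilon$ is independent of $\mathbf X$. Substituting $x_3=x_{12}^2$ in (3.2) now gives (3.3) with $\theta=\mathbb E\varepsilon$.

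A continuous density must coincide with (3.3) wherever $x_{12}\ne0$. Take $x_{11}=x_{22}=1/2$ and let $x_{12}\to0$ from either side. The two limits are finite, positive and equal only if $r=1/2$ and $\theta=0$. $\square$

**Remark 1.** For $\theta=0$, (3.3) is the family in Theorem 4 of Bobecka and Wesołowski (2008), so that theorem follows from Theorem 3. Within this family, continuity and positivity across $x_{12}=0$ single out $r=1/2$, that is, the matrix beta laws.

## 4. Equality in law

Here we prove the fact used at the start of the proof of Theorem 1. The argument depends only on Section 2.

**Proposition 1.** *Under the assumptions of Theorem 1, $Y_1$ is non-degenerate and $Y_1\stackrel d=Z_1$.*

**Proof.** Since $\Psi$ is a bijection, some $Z_j$ is non-degenerate. The expression $Y_1=Z_2+(1-Z_1)(1-Z_2)Z_3$ is strictly monotone in each of its independent arguments. Conditioning on the two arguments other than $Z_j$ shows that $Y_1$ is non-degenerate.

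In the quotient below, the factors involving $Y_2$ cancel by (2.6):

$$\frac{\mathbb E(P^kR)}{\mathbb E(P^kQ)}=\frac{\mathbb E_QY_1^{k+1}}{\mathbb E_QY_1^k}\cdot\frac{\mathbb EY_3}{1-\mathbb EY_3}.$$

The same holds with $\mathbf Z$ in place of $\mathbf Y$. By induction on $k$, there is thus a constant $\lambda>0$ such that

$$\mathbb E_QZ_1^k=\lambda^k\,\mathbb E_QY_1^k,\qquad k=0,1,\ldots.\tag{4.1}$$

To see that $\lambda=1$, put $c=\mathbb E_Q[(1-Y_2)Y_3]$. By (2.5) and (2.4),

$$\operatorname{Cov}_Q(Y_1,Z_1)=-c\operatorname{Var}_QY_1,\qquad \mathbb E_QR=c\,\mathbb E_Q[Y_1(1-Y_1)].$$

Dividing, and using the symmetry between $\mathbf Y$ and $\mathbf Z$, we obtain

$$\frac{\operatorname{Var}_QY_1}{\mathbb E_Q[Y_1(1-Y_1)]}=-\frac{\operatorname{Cov}_Q(Y_1,Z_1)}{\mathbb E_QR}=\frac{\operatorname{Var}_QZ_1}{\mathbb E_Q[Z_1(1-Z_1)]}.$$

With $u=\mathbb E_QY_1$ and $v=\mathbb E_QY_1^2$, formula (4.1) turns this into

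$$\frac{v-u^2}{u-v}=\frac{v-u^2}{u/\lambda-v}.$$

As $v>u^2$, we conclude that $\lambda=1$. So $Y_1$ and $Z_1$ have the same moments, and hence the same law, under $\mathbb P_Q$. Removing their common weight $1-y$ gives $Y_1\stackrel d=Z_1$. $\square$

## 5. Concluding remarks

Relation (3.1) has a geometric meaning. The fixed points of $\Psi$ correspond to $x_1=x_2$, so they form the surface

$$\frac{y_1}{1-y_1}=\frac{y_2}{1-y_2}+y_3.$$

Proposition 1 places the mean vector of $\mathbf Y$ on this surface under every $\mathbb P_W$, and this alone determines the form of the law. The functional equation of Bobecka and Wesołowski (2008) is therefore never needed, and we do not solve it.

Under their original assumptions, the proof of Proposition 1 can stop at (4.1). If $\mathbf Y$ has a strictly positive density, then $Y_1$ is non-degenerate, and both $Y_1$ and $Z_1>Y_2$ have essential supremum $1$. Taking $k$th roots in (4.1) and letting $k\to\infty$ gives $\lambda=1$. The covariance computation serves only to remove all regularity assumptions.

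The remaining assumption in Theorem 1 cannot be dropped, since a constant vector and its image both have independent components. The corresponding problem for matrices of order greater than two is not addressed here.
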